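# Twisted Evaluation and Green's Formula: Short Proofs of Two Isomorphism Theorems in Noncommutative Geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two central theorems of Schenkel's thesis on noncommutative gravity and quantum field theory. The first states that a Drinfel'd twist induces bijections between undeformed and deformed homomorphisms and connections. We derive it by treating the evaluation of a linear map as a product and twisting that product. The second identifies the observable algebras of a scalar field on a deformed and an undeformed spacetime. We present both phase spaces as the same quotient with the same boundary form, so that the isomorphism is the identity. All statements keep their original generality, and the second is also proved without the assumption that the deformation has compact support.

## Introduction and Outline

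### Introduction

A Drinfel'd twist makes the functions and tensor fields on a spacetime noncommutative. It is natural to ask whether this creates new geometric objects or new algebras of observables. Schenkel's thesis [1] answers these questions with two theorems.

1. A quantization map $D_{\mathcal F}$ is a bijection from undeformed to deformed homomorphisms, and it induces a bijection of connections [1, Theorems 13.2, 13.7, 14.6].
2. The deformed and undeformed scalar field theories have isomorphic symplectic modules and observable algebras [1, Corollaries 7.5, 7.6].

We regard the first as the main theorem of the thesis. The second is the principal result of its field-theoretic part, so we prove it as well.

The map $D_{\mathcal F}$ goes back to Gurevich and Majid [2]; see also Kulish and Mudrov [3]. In [1], and again in [4], it is rewritten in terms of the element that conjugates the antipode into the twisted antipode, and its inverse and equivariance are computed from that formula. Multiplicativity, right linearity and the Leibniz rule each take a further calculation in [1]. The theory is developed further in [5]. Barnes, Schenkel and Szabo [6, 7] explained it, even for quasi-Hopf algebras, through an equivalence of closed monoidal categories, with right linear maps and connections described by equalizers.

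We keep one idea from the categorical approach: an equivariant bilinear map gives an equivariant map into a space of linear maps. Apart from this, we need only the familiar calculation showing that a $\star$-product is associative. Homomorphisms and connections are then handled by a single argument.

The original proof of the second theorem [1, 8] builds a map between solution spaces and corrects it by a recursively defined operator square root. A shorter known route is to compute that Møller operators intertwine the causal propagators; see for example [9, 10, 11]. We avoid both steps by borrowing the space of abstract boundary values from the theory of symmetric operators, as used in [12]. That space does not change under bounded symmetric perturbations, and it has a simple Lorentzian counterpart. To remove the support assumption we use the standard interpolation in time of [13, 10].

### Outline

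Part I treats homomorphisms and connections, and Part II treats the scalar field. The two parts are independent, also in notation. We take definitions and hypotheses from [1], but none of its results.

# Part I. Homomorphisms and Connections

## 1. Preliminaries and notation

Let $H$ be a Hopf algebra over a commutative unital ring $\mathsf K$, and write $\Delta(\xi)=\xi_1\otimes\xi_2$. A *twist* is an element $\mathcal F=f^\alpha\otimes f_\alpha\in H\otimes H$ with an inverse $\mathcal F^{-1}=\bar f^\alpha\otimes\bar f_\alpha$, such that $(\epsilon\otimes\mathrm{id})\mathcal F=1=(\mathrm{id}\otimes\epsilon)\mathcal F$ and

$$
\mathcal G:=\bigl((\Delta\otimes\mathrm{id})\mathcal F^{-1}\bigr)\mathcal F_{12}^{-1}
=\bigl((\mathrm{id}\otimes\Delta)\mathcal F^{-1}\bigr)\mathcal F_{23}^{-1}. \tag{1.1}
$$

In particular,

$$
(\epsilon\otimes\mathrm{id}\otimes\mathrm{id})\mathcal G=\mathcal F^{-1}. \tag{1.2}
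$$

We use one textbook fact, which is already needed to state the theorem: the algebra $H$, with counit $\epsilon$ and coproduct $\Delta^{\mathcal F}=\mathcal F\Delta(\cdot)\mathcal F^{-1}$, is a Hopf algebra $H^{\mathcal F}$ [14, Theorem 2.3.4].

Written in terms of $\Delta^{\mathcal F}$, equation (1.1) says that $\mathcal F^{-1}$ is a twist of $H^{\mathcal F}$. It twists $H^{\mathcal F}$ back to $H$. Every statement about $(H,\mathcal F)$ therefore also applies to $(H^{\mathcal F},\mathcal F^{-1})$. We refer to this as *symmetry*.

**Definition 1.1.** A *pairing* of left $H$-modules is a bilinear map $X\times Y\to Z$, $(x,y)\mapsto xy$, such that $\xi\triangleright(xy)=(\xi_1\triangleright x)(\xi_2\triangleright y)$. Its *twist* is

$$
x\star y:=(\bar f^\alpha\triangleright x)(\bar f_\alpha\triangleright y).
$$

An element $x$ is *invariant* if $\xi\triangleright x=\epsilon(\xi)x$ for all $\xi\in H$.

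**Lemma 1.2.**

(a) The twist of a pairing is a pairing of $H^{\mathcal F}$-modules, and twisting it with $\mathcal F^{-1}$ gives back the original. If $x$ or $y$ is invariant, then $x\star y=xy$.

(b) For any composable pairings, the trilinear maps $(x\star y)\star z$ and $x\star(y\star z)$ are obtained from $(xy)z$ and $x(yz)$ by first applying $\mathcal G$ to $x\otimes y\otimes z$. Hence an identity $(xy)z=x(yz)$ implies $(x\star y)\star z=x\star(y\star z)$. The four pairings in such an identity may all be different.

*Proof.* Part (a) follows from $\Delta(\xi)\mathcal F^{-1}=\mathcal F^{-1}\Delta^{\mathcal F}(\xi)$ and the normalization of $\mathcal F$. For (b), move the outer twist through the inner pairing:

$$
\begin{aligned}
(x\star y)\star z&=\bigl((\bar f^\alpha_1\bar f^\beta\triangleright x)(\bar f^\alpha_2\bar f_\beta\triangleright y)\bigr)(\bar f_\alpha\triangleright z),\\
x\star(y\star z)&=(\bar f^\alpha\triangleright x)\bigl((\bar f_{\alpha_1}\bar f^\beta\triangleright y)(\bar f_{\alpha_2}\bar f_\beta\triangleright z)\bigr).
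\end{aligned}
$$

These are the two expressions for $\mathcal G$ in (1.1). ∎

An *$H$-module algebra* is an algebra $A$ whose product is a pairing and whose unit is invariant. We call a module or bimodule $V$ over such algebras *covariant* if it is an $H$-module and its actions are pairings. By Lemma 1.2, twisting these pairings gives an $H^{\mathcal F}$-module algebra $A_\star$ and a covariant module $V_\star$. The underlying $H$-modules do not change.

For $H$-modules $V$ and $W$, the adjoint action on $\mathrm{Hom}_{\mathsf K}(V,W)$ is

$$
(\xi\blacktriangleright P)(v):=\xi_1\triangleright P(S(\xi_2)\triangleright v).
$$

We write $\blacktriangleright_{\mathcal F}$ for the adjoint action of $H^{\mathcal F}$.

**Lemma 1.3.** Evaluation $(P,v)\mapsto P(v)$ is a pairing. For every pairing $X\times V\to W$, the map $X\to\mathrm{Hom}_{\mathsf K}(V,W)$ sending $x$ to $v\mapsto xv$ is $H$-linear.

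*Proof.* The two claims are the identities

$$
\begin{aligned}
(\xi_1\blacktriangleright P)(\xi_2\triangleright v)&=\xi_1\triangleright P(S(\xi_2)\xi_3\triangleright v)=\xi\triangleright P(v),\\
\xi_1\triangleright\bigl(x\,(S(\xi_2)\triangleright v)\bigr)&=(\xi_1\triangleright x)(\xi_2S(\xi_3)\triangleright v)=(\xi\triangleright x)\,v. \qquad ∎
\end{aligned}
$$

Taking $X=\mathsf K$ shows that $H$-linear maps are invariant. Taking for $X$ a tensor product of two modules shows that the operations $Q\circ P$, $aP$ and $Pa$ defined by

$$
(Q\circ P)(v)=Q(P(v)),\qquad (aP)(v)=a\,P(v),\qquad (Pa)(v)=P(av) \tag{1.3}
$$

are pairings. In the last two, $V$ and $W$ are covariant left $A$-modules.

## 2. Quantization of homomorphisms

The quantization map of [1] is the twist of the evaluation pairing:

$$
D_{\mathcal F}(P)(v):=P\star v=(\bar f^\alpha\blacktriangleright P)(\bar f_\alpha\triangleright v).
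$$

To treat homomorphisms and connections together, let $V,W$ be covariant right $B$-modules and let $\theta:V\times B\to W$ be a pairing, with twist $\theta_\star$. Put

$$
\mathrm{Hom}^\theta(V,W):=\{P\in\mathrm{Hom}_{\mathsf K}(V,W): P(vb)-P(v)b=\theta(v,b)\ \text{ for all } v,b\}.
$$

**Theorem 2.1.** Let $V,W$ be left $H$-modules.

(i) The map $D_{\mathcal F}:\mathrm{Hom}_{\mathsf K}(V,W)\to\mathrm{Hom}_{\mathsf K}(V_\star,W_\star)$ is a $\mathsf K$-linear bijection, and $D_{\mathcal F}(\xi\blacktriangleright P)=\xi\blacktriangleright_{\mathcal F}D_{\mathcal F}(P)$.

(ii) We have $D_{\mathcal F}(\mathrm{id})=\mathrm{id}$ and $D_{\mathcal F}(Q\circ_\star P)=D_{\mathcal F}(Q)\circ D_{\mathcal F}(P)$, where $\circ_\star$ is the twist of composition. If $V,W$ are covariant left $A$-modules, then

$$
D_{\mathcal F}(a\star P)(v)=a\star D_{\mathcal F}(P)(v),\qquad D_{\mathcal F}(P\star a)(v)=D_{\mathcal F}(P)(a\star v).
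$$

(iii) If $V,W$ are covariant right $B$-modules, then $D_{\mathcal F}$ maps $\mathrm{Hom}^\theta(V,W)$ onto $\mathrm{Hom}^{\theta_\star}(V_\star,W_\star)$ for every pairing $\theta$.

*Proof.* (i) Since $P\star v$ is an $H^{\mathcal F}$-pairing, the equivariance of $D_{\mathcal F}$ is Lemma 1.3 for $H^{\mathcal F}$. Let $D'$ be the quantization map of $(H^{\mathcal F},\mathcal F^{-1})$. Equivariance gives

$$
D'(D_{\mathcal F}P)(v)=(f^\alpha\blacktriangleright_{\mathcal F}D_{\mathcal F}P)(f_\alpha\triangleright v)=(f^\alpha\blacktriangleright P)\star(f_\alpha\triangleright v)=P(v).
$$

Thus $D'D_{\mathcal F}=\mathrm{id}$, and $D_{\mathcal F}D'=\mathrm{id}$ by symmetry.

(ii) The identity map is invariant, so $\mathrm{id}\star v=v$. Each identity in (1.3) has the form $(xy)z=x(yz)$. Lemma 1.2(b) turns them into the three remaining claims.

(iii) Consider the trilinear map

$$
\delta(P,v,b):=P(vb)-P(v)b.
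$$

It defines a pairing $\mathrm{Hom}_{\mathsf K}(V,W)\times(V\otimes B)\to W$. By Lemma 1.3, the map $P\mapsto\delta(P,\cdot,\cdot)$ is $H$-linear and $\theta\in\mathrm{Hom}_{\mathsf K}(V\otimes B,W)$ is invariant. For $P\in\mathrm{Hom}^\theta(V,W)$ we therefore have

$$
\delta(\xi\blacktriangleright P,\cdot,\cdot)=\epsilon(\xi)\,\theta. \tag{2.1}
$$

Lemma 1.2(b), followed by (2.1) and (1.2), gives

$$
P\star(v\star b)-(P\star v)\star b=\delta\bigl(\mathcal G\triangleright(P\otimes v\otimes b)\bigr)=\theta\bigl(\mathcal F^{-1}\triangleright(v\otimes b)\bigr)=\theta_\star(v,b).
$$

So $D_{\mathcal F}(P)\in\mathrm{Hom}^{\theta_\star}(V_\star,W_\star)$. By symmetry, $D'$ maps that set back into $\mathrm{Hom}^\theta(V,W)$. ∎

For $\theta=0$, the set $\mathrm{Hom}^\theta(V,W)$ is the module $\mathrm{Hom}_B(V,W)$ of right $B$-linear maps. It is stable under $H$ by (2.1), and for bimodules it is visibly stable under both actions of $A$. We obtain the statement for homomorphisms.

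**Corollary 2.2.** For covariant $(A,B)$-bimodules $V$ and $W$, the maps

$$
D_{\mathcal F}:\mathrm{Hom}_{\mathsf K}(V,W)_\star\to\mathrm{Hom}_{\mathsf K}(V_\star,W_\star),\qquad
D_{\mathcal F}:\mathrm{Hom}_{B}(V,W)_\star\to\mathrm{Hom}_{B_\star}(V_\star,W_\star)
$$

are isomorphisms of $H^{\mathcal F}$-covariant $A_\star$-bimodules. For $V=W$ they are also algebra isomorphisms.

## 3. Quantization of connections

Let $(\Omega^\bullet,\wedge,\mathrm d)$ be a covariant differential calculus over $A$. This is a differential graded $H$-module algebra with $\Omega^0=A$, in which $H$ preserves degrees and commutes with $\mathrm d$. Precomposing the Leibniz rule with $\mathcal F^{-1}$ shows that $(\Omega^\bullet,\wedge_\star,\mathrm d)$ is such a calculus over $A_\star$.

For a covariant right $A$-module $V$, let $\mathrm{Con}_A(V)$ be the affine space of $\mathsf K$-linear maps $\nabla:V\to V\otimes_A\Omega^1$ satisfying $\nabla(va)=(\nabla v)a+v\otimes_A\mathrm da$.

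**Theorem 3.1.** The formula $\iota(v\otimes_{A_\star}\omega)=(\bar f^\alpha\triangleright v)\otimes_A(\bar f_\alpha\triangleright\omega)$ defines an isomorphism of right $A_\star$-modules $\iota:V_\star\otimes_{A_\star}\Omega^1_\star\to(V\otimes_A\Omega^1)_\star$. The map

$$
\mathrm{Con}_A(V)\to\mathrm{Con}_{A_\star}(V_\star),\qquad \nabla\mapsto\iota^{-1}\circ D_{\mathcal F}(\nabla)
$$

is an affine bijection.

*Proof.* Apply Lemma 1.2(b) to the identities

$$
(va)\otimes_A\omega=v\otimes_A(a\omega),\qquad (v\otimes_A\omega)a=v\otimes_A(\omega a).
$$

The first shows that $\iota$ is well defined, and the second that it is right $A_\star$-linear. By symmetry, the same formula with $\mathcal F$ in place of $\mathcal F^{-1}$ defines a map in the other direction. The two maps are inverse on generators.

For the pairing $\theta(v,a)=v\otimes_A\mathrm da$ we have

$$
\mathrm{Hom}^\theta(V,V\otimes_A\Omega^1)=\mathrm{Con}_A(V),\qquad \theta_\star(v,a)=\iota(v\otimes_{A_\star}\mathrm da).
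$$

Hence $\mathrm{Hom}^{\theta_\star}(V_\star,(V\otimes_A\Omega^1)_\star)=\iota\circ\mathrm{Con}_{A_\star}(V_\star)$, and Theorem 2.1 gives the bijection. It is affine because it is the restriction of a linear map. ∎

**Remark 3.2.** The versions for left linear maps and left connections [1, Theorems 13.5, 13.8, 14.7] are included. There the antipode is invertible, so $H^{\mathrm{cop}}$ is a Hopf algebra with twist $\mathcal F_{21}$. Exchanging the arguments of every pairing interchanges left and right modules and replaces $(H,\mathcal F)$ by $(H^{\mathrm{cop}},\mathcal F_{21})$. The results above then apply to $D_{\mathcal F_{21}}$.

# Part II. Quantum Field Theory on Noncommutative Curved Spacetimes

## 4. Basics

Let $(\mathcal M,g)$ be a connected, time-oriented, globally hyperbolic Lorentzian manifold, and let $P$ be a normally hyperbolic operator on complex functions. Let $C^\infty_\pm$ be the space of smooth functions supported in $J_\pm(K)$ for some compact $K$. We use the following classical facts.

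- **(F1)** For compact $K,K'$, the set $J_+(K)\cap J_-(K')$ is compact [15, Appendix A.5].
- **(F2)** $P$ is bijective on $C^\infty_\pm$, and its inverse satisfies $\operatorname{supp}P^{-1}f\subseteq J_\pm(\operatorname{supp}f)$ [16, Section 3]; see also [17, Theorem 2.2].
- **(F3)** There is a smooth function $t:\mathcal M\to\mathbb R$ such that $J_+(K)\cap\{t\le c\}$ and $J_-(K)\cap\{t\ge c\}$ are compact for all compact $K$ and all $c\in\mathbb R$ [15, Section 1.3 and Appendix A.5].

Fact (F3) is needed only for deformations of noncompact support.

Put $\mathcal D=C_0^\infty(\mathcal M)[[\lambda]]$ and $\mathcal D_\pm=C^\infty_\pm[[\lambda]]$, and let $\mathcal D_{\mathbb R}$ consist of the real elements of $\mathcal D$. Support conditions on formal series are always imposed coefficient by coefficient. By (F1), $\mathcal D_+\cap\mathcal D_-=\mathcal D$.

Write $(u,v)=\int_{\mathcal M}u^*v\,\mathrm{vol}_g$. A formally selfadjoint differential operator $Q$ satisfies

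$$
(Qu,v)=(u,Qv)\quad\text{if }\ \operatorname{supp}Q\cap\operatorname{supp}u\cap\operatorname{supp}v\ \text{ is compact.} \tag{4.1}
$$

Indeed, multiplying $u$ by a test function equal to $1$ near this set changes neither integrand.

## 5. Deformed Green's operators and the boundary form

A *deformation* of $P$ is a series $L=P+\sum_{n\ge1}\lambda^nL_{(n)}$ of differential operators. A retarded or advanced *Green's operator* for $L$ is a series $\Delta^L_\pm=\sum_n\lambda^n\Delta_{(n)\pm}$ of linear maps $C_0^\infty(\mathcal M)\to C^\infty(\mathcal M)$ such that $L\Delta^L_\pm=\mathrm{id}=\Delta^L_\pm L$ on $\mathcal D$ and $\operatorname{supp}\Delta_{(n)\pm}f\subseteq J_\pm(\operatorname{supp}f)$.

**Lemma 5.1.** Every deformation $L$ is bijective on $\mathcal D_\pm$. The restriction of its inverse to $\mathcal D$ is the unique Green's operator $\Delta^L_\pm$.

*Proof.* By (F2), the inverse is the formal geometric series $\sum_{k\ge0}\bigl(P^{-1}(P-L)\bigr)^kP^{-1}$. Each term has the required support property, because differential operators do not enlarge supports. Any Green's operator maps $\mathcal D$ into $\mathcal D_\pm$ and is a right inverse of $L$, so it agrees with this one. ∎

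From now on let $L$ be real and formally selfadjoint. Put $\Delta^L=\Delta^L_+-\Delta^L_-$. The phase space of $L$ is

$$
V_L:=\mathcal D_{\mathbb R}/L\mathcal D_{\mathbb R},\qquad \omega_L([f],[h]):=(f,\Delta^Lh).
$$

We describe a source $f$ by the retarded or advanced field that it generates. So define

$$
E_\pm(L):=\{u\in\mathcal D_\pm: u\text{ is real and }Lu\in\mathcal D\},\qquad \sigma_L(u,v):=(Lu,v)-(u,Lv).
$$

**Lemma 5.2.** The operator $L$ induces an isomorphism $E_\pm(L)/\mathcal D_{\mathbb R}\to V_L$, and

$$
\omega_L([Lu],[Lv])=\pm\,\sigma_L(u,v).
$$

The form $\omega_L$ is well defined, antisymmetric and weakly nondegenerate.

*Proof.* By Lemma 5.1, $L:E_\pm(L)\to\mathcal D_{\mathbb R}$ is bijective, which gives the isomorphism. Let $u,v\in E_\pm(L)$. Then $\Delta^L_\pm Lv=v$. By (F1) and (4.1), $(Lu,\Delta^L_\mp Lv)=(u,Lv)$. Subtracting gives the formula.

The form $\sigma_L$ is antisymmetric and vanishes if one argument lies in $\mathcal D_{\mathbb R}$. Hence $\omega_L$ is well defined and antisymmetric. If $\omega_L(\cdot,[h])=0$, then $\Delta^L_+h=\Delta^L_-h$ is a real element of $\mathcal D_+\cap\mathcal D_-=\mathcal D$. Applying $L$ gives $[h]=0$. ∎

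## 6. Symplectic isomorphisms to the undeformed theory

**Proposition 6.1.** Let $L$ and $L'$ be real, formally selfadjoint deformations of $P$, and fix a sign. Suppose that the support of each coefficient of $Q=L'-L$ meets $J_\pm(K)$ in a relatively compact set for every compact $K$. Then

$$
E_\pm(L')=E_\pm(L)\qquad\text{and}\qquad\sigma_{L'}=\sigma_L.
$$

Consequently $[f]\mapsto[L'\Delta^L_\pm f]$ is a symplectic isomorphism $V_L\to V_{L'}$.

*Proof.* The spaces agree because $Q\mathcal D_\pm\subseteq\mathcal D$. The forms differ by $(Qu,v)-(u,Qv)$, which vanishes by (4.1). Now apply Lemma 5.2 to $L$ and to $L'$. ∎

This proposition contains the whole argument. It remains to translate it into the setting of [1, Chapter 6], which we now recall.

The $\star$-products are associative series of bidifferential operators whose leading term is the pointwise product. A real volume form $\mathrm{vol}_\star=\mathrm{vol}_g+O(\lambda)$ is given. The standing reality and cyclicity assumptions say that, for a function $h$ and a top form $\nu$,

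$$
(h\star\nu)^*=\nu^*\star h^*,\qquad \int h\star\nu=\int\nu\star h=\int h\,\nu, \tag{6.1}
$$

the latter when the supports have compact intersection.

The wave operator $P_\star$ is a deformation of $P$. It is formally selfadjoint for $(\varphi,\psi)_\star=\int\varphi^*\star\psi\star\mathrm{vol}_\star$, and the map $\varphi\mapsto P_\star(\varphi)\star\mathrm{vol}_\star$ is real. Let $\Delta_{\star\pm}$ be its Green's operators, and let $H_{\mathbb R}$ be the set of $\varphi\in\mathcal D$ for which $\Delta_{\star\pm}\varphi$ are real. The deformed phase space is

$$
V_\star:=H_{\mathbb R}/P_\star\mathcal D_{\mathbb R},\qquad \omega_\star([\varphi],[\psi]):=(\varphi,(\Delta_{\star+}-\Delta_{\star-})\psi)_\star.
$$

The undeformed phase space is $(V_P,\omega_P)$. Since $P$ acts coefficientwise, this is the formal extension $(V[[\lambda]],\omega)$ of the classical phase space.

The deformation is *compact* if the twist is generated by compactly supported vector fields and all corrections to $\mathrm{vol}_g$ and $P$ have compact support. In [1] the corrections to $P$ are required to map $C^\infty(\mathcal M)$ into $C_0^\infty(\mathcal M)$. This is equivalent: a differential operator of noncompact support is nonzero at every point of some infinite closed discrete set, and the jets of a function can be prescribed freely on such a set.

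Finally, the *algebra of field polynomials* of a symplectic $\mathbb R[[\lambda]]$-module is the unital $*$-algebra over $\mathbb C[[\lambda]]$ with hermitian generators $\Phi(v)$, linear in $v$, and relations $[\Phi(v),\Phi(w)]=i\,\omega(v,w)1$.

**Theorem 6.2.** Whether or not the deformation is compact, $(V_\star,\omega_\star)$ is a symplectic $\mathbb R[[\lambda]]$-module isomorphic to $(V[[\lambda]],\omega)$, and their algebras of field polynomials are $*$-isomorphic. For a compact deformation, each of the two maps

$$
[\varphi]\mapsto[P\Delta_{\star\pm}\varphi] \tag{6.2}
$$

is a symplectic isomorphism.

*Proof.* We first remove the $\star$-products by the substitution of [1, Chapter 7]. Define $j$ by $j(\varphi)\,\mathrm{vol}_g=\varphi\star\mathrm{vol}_\star$. Then $j=\mathrm{id}+O(\lambda)$ is an invertible series of differential operators, and (6.1) gives

$$
(\varphi,\psi)_\star=(\varphi,j\psi)=(j\varphi,\psi).
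$$

Hence $L:=jP_\star$ is a real, formally selfadjoint deformation of $P$. By Lemma 5.1, $\Delta_{\star\pm}=\Delta^L_\pm j$. Since $L$ and $\Delta^L_\pm$ are real, $H_{\mathbb R}=j^{-1}\mathcal D_{\mathbb R}$. So $j$ identifies $(V_\star,\omega_\star)$ with $(V_L,\omega_L)$.

For a compact deformation, the coefficients of $L-P$ have compact support. Proposition 6.1 with $L'=P$ gives (6.2).

In general, take $t$ from (F3) and a smooth real function $\rho$ with $\rho=0$ on $\{t\le0\}$ and $\rho=1$ on $\{t\ge1\}$. Then

$$
L':=P+\rho\,(L-P)\,\rho
$$

is real and formally selfadjoint. The operator $L'-L$ is supported in $\{t\le1\}$, and $P-L'$ is supported in $\{t\ge0\}$. Proposition 6.1, first with the sign $+$ and then with the sign $-$, gives $V_L\cong V_{L'}\cong V_P$.

A symplectic isomorphism matches the generators and relations of the two algebras of field polynomials, so it induces a $*$-isomorphism. ∎

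**Remark 6.3.** The maps (6.2) are the isomorphisms constructed in [1]. That construction starts from $T_\pm=\mathrm{id}+\Delta^P_\pm(L-P)$, acting on solutions. For $f\in\mathcal D_{\mathbb R}$ and $u_\pm=\Delta^L_\pm f$, we have $(L-P)u_\pm=f-Pu_\pm$ and $\Delta^P_\pm Pu_\pm=u_\pm$. It follows that

$$
T_\pm(u_+-u_-)=\Delta^P(Pu_\mp).
$$

Thus $T_\pm$ induces $[f]\mapsto[P\Delta^L_\mp f]$, which is already symplectic. The correcting square root in [1, Theorem 7.4] is therefore the identity.

# Conclusions

### Summary of the results

In Part I, the cocycle condition is applied to elements in a single calculation, Lemma 1.2(b), and the antipode is used only in Lemma 1.3. The proof needs no formula for the twisted antipode, no separate calculation for connections, and no equivalence of categories.

In Part II, the phase space is $E_\pm(L)/\mathcal D_{\mathbb R}$ with Green's form, and a compact deformation changes neither the space nor the form. The proof needs no solution spaces, adjoints of Møller operators or square roots.

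### Outlook

We have not revisited the results of [1] on tensor products, curvature or exact solutions. As in [1], Part I uses algebraic tensor products. Part II relies on formal power series in Lemma 5.1 and makes no claim about convergent deformations.
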